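\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title{\bf Lipschitz Stability and Optimal Observation Time in the Inverse Source Problem for Biot's Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the determination of the spatial factor of a body force in Biot's equations from one measurement, made near the boundary or on the boundary itself. Bellassoued and Yamamoto proved a conditional H\"older estimate for this problem. We prove a Lipschitz estimate, which is two-sided for interior data. It needs no a priori bound, allows the wave speeds to cross, and recovers up to four unknown functions. It holds as soon as the observation time exceeds the geometric control time. When the speeds do not cross, this time is optimal, up to grazing rays. We assume that the medium carries a convex function. This assumption can be dropped for sources with separated variables, but a smooth counterexample shows that in general geometric control does not even imply uniqueness.
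\end{abstract}

\section{Introduction}
In Biot's theory \cite{Biot}, a wave in a saturated porous solid is described by the displacements $u^s$ of the frame and $u^f$ of the fluid. Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary $\Gamma$ and outer normal $\nu$, and let $Q=\Omega\times(-T,T)$. The pair $u=(u^s,u^f)$ solves
\begin{equation}\label{biot}
\begin{aligned}
&M\p_t^2u-\mathscr Lu=(F_1,F_2)&&\text{in }Q,\\
&u^s=0,\quad u^f\cdot\nu=0&&\text{on }\Gamma\times(-T,T),\\
&u=\p_tu=0&&\text{at }t=0.
\end{aligned}
\end{equation}
Here $M=(\varrho_{ij}(x)I_3)_{1\le i,j\le2}$ is the symmetric mass matrix, and $\mathscr Lu=(\dive\mathsf S(u),\nabla\pi(u))$, where
\[
\mathsf S(u)=2\mu\,\varepsilon(u^s)+(\lambda\dive u^s+q\dive u^f)I_3,\qquad \pi(u)=q\dive u^s+r\dive u^f,
\]
and $\varepsilon$ is the symmetrized gradient. We call $\mathsf S(u)\nu$ the traction and $\pi(u)$ the pressure. The sources have the form
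\begin{equation}\label{source}
F_1=R_1(x,t)p_1(x),\qquad F_2=R_2(x,t)p_2(x).
\end{equation}
The unknown $p=(p_1,p_2)$ takes values in $\R^k\times\R$, with $k\in\{1,2,3\}$. The $3\times k$ matrix $R_1$ and the vector $R_2$ are known, and we assume throughout that
\begin{equation}\label{regR}
\p_t^jR_\ell\in L^\infty(Q)\ (j\le3),\quad \p_t^j\nabla R_\ell\in L^\infty(Q)\ (j\le2),\quad \Phi_\ell:=R_\ell(\cdot,0)\in C^2(\Ob).
\end{equation}

\subsection{Inverse problem}
Let $\omega\subset\Omega$ be open, with $\Omega\setminus\omega$ compact, and let $\omega_T=\omega\times(-T,T)$. We want to determine $p$ from $u|_{\omega_T}$, or from the traction and the pressure on $\Gamma\times(-T,T)$.

The first problem was posed, for $k=1$, by Bellassoued and Yamamoto \cite{BY}. They proved
\begin{equation}\label{old}
\norm p_{H^1}^2\le C\Big(\sum_{j=2}^3\norm{\p_t^ju}^2_{H^2(\omega_T)}\Big)^\kappa\qquad\text{for some }\kappa\in(0,1),
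\end{equation}
under a priori bounds for $u$ in $H^5(Q)$ and $p$ in $H^2(\Omega)$. They also require distinct compressional speeds, a radial convexity condition, a transversality condition on both $\Phi_\ell$, and a time larger than the one suggested by geometric optics. We know of no later improvement for this system. For a H\"older estimate in the consolidation model, see \cite{BR}.

The use of Carleman estimates in such problems goes back to Bukhgeim and Klibanov \cite{BK}; see the book \cite{BY2}. Lipschitz stability for a scalar equation is proved in \cite{IY1}, and the Lam\'e system is treated in \cite{IIY,IY2}. Closest to our approach is the work of Stefanov and Uhlmann \cite{SU} on the scalar wave equation. They obtained sharp times by combining a local Bukhgeim--Klibanov argument on convex surfaces, Tataru's unique continuation theorem \cite{Tat}, and compactness as in \cite{BLR}. We follow this scheme.

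Biot's system raises two further difficulties. First, the compressional part cannot be diagonalized smoothly where its speeds meet, so the results for principally diagonal systems \cite{EINT,HLLO} do not apply. Second, part of the fluid motion does not propagate, which can cost one derivative.

For wave equations with a time-dependent potential, geometric control does not imply observability. This was recently shown by Liao, L\"u and Zhang \cite{LLZ}; see also \cite{Inv}, and the local counterexamples of \cite{AB}. Our counterexample is a different construction for a different problem. It shares with \cite{LLZ} the device of confining the error to a set where the function one divides by is positive.

\subsection{Notations and statement of main results}
\noindent\textbf{Assumption A.1.} The coefficients $\varrho_{ij},\mu,\lambda,q,r$ belong to $C^2(\Ob)$. On $\Ob$ we have $\mu>0$, and the matrices $m=(\varrho_{ij})$ and $\left(\begin{smallmatrix}\lambda&q\\q&r\end{smallmatrix}\right)$ are positive definite.
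\medskip

Set $\varrho=\det m$, $\mu_1=\mu\varrho_{22}/\varrho$, and
\[
\Lambda=\begin{pmatrix}2\mu+\lambda&q\\q&r\end{pmatrix},\qquad B=\operatorname{diag}\big(\mu_1I_6,\ m^{-1/2}\Lambda m^{-1/2}\big).
\]
The symmetric $8\times8$ matrix $B$ has eigenvalues $\mu_1,\mu_2,\mu_3$, the squares of the shear speed and of the two compressional speeds. Let $c_0(x)$ be the smallest speed. For $\xi\ne0$, let $\mathcal G(x,\xi)\subset\R^3$ be the convex hull of the vectors $(\p_jB(x)e\cdot e)_{1\le j\le3}$, where $|e|=1$ and $B(x)e=|\xi|^{-2}e$. A \emph{ray} is a Lipschitz curve $(x(t),\xi(t))$ along which $\mathcal G\neq\emptyset$ and, almost everywhere,
\begin{equation}\label{ray}
\dot x=\xi/|\xi|^2,\qquad \dot\xi\in-\tfrac12|\xi|^2\,\mathcal G(x,\xi).
\end{equation}
We say that \emph{the speeds do not cross} if any two of the $\mu_j$ are either identical or nowhere equal. The rays are then the unit speed geodesics of the metrics $\mu_j^{-1}dx^2$. For compact $K\subset\Ob$, put
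\[
T_K=\tfrac12\sup\{\text{duration of a ray with }x(t)\in K\}.
\]
Thus $T>T_K$ is the geometric control condition on $(-T,T)$. For a homogeneous medium and convex $K$, we have $T_K=\operatorname{diam}K/(2c_0)$.

The next two assumptions involve a function $\psi\in C^2(\Ob)$.
\medskip

\noindent\textbf{Assumption A.2.} For all $x\in\Ob$, all unit vectors $\vartheta\perp\nabla\psi(x)$, and all unit vectors $e$ with $B(x)e=\mu_j(x)e$,
\[
\psi''\vartheta\cdot\vartheta>\frac{(\nabla\psi\cdot\nabla B)e\cdot e}{2\mu_j}.
\]

\noindent\textbf{Assumption A.3.} At each point of $\Ob$, the matrix $\Phi_1$ has rank $k$, and at least one of the following holds:
\[
\varrho_{12}\Phi_2\notin\operatorname{Ran}\Phi_1,\qquad \Phi_2\cdot\nabla\psi\ne0,\qquad(\Phi_2\cdot\nabla)^2\psi>0.
\]

Assumption A.2 says that the level sets of $\psi$ are strictly convex for all rays. To $p$ we associate
\begin{equation}\label{G}
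G=M^{-1}(\Phi_1p_1,\Phi_2p_2),\qquad \norm p_\X=\norm p_{H^1}+\norm{G^s}_{H^2}+\norm{\dive G^f}_{H^1}.
\end{equation}
Let $\X$ be the completion of $H^2_0(\Omega)^{k+1}$ in this norm. Then $H_0^2\subset\X\subset H_0^1$.

Let $H=L^2(\Omega)^6$, with scalar product $\int Mu\cdot v$. Let $V$ be the space of $v\in H_0^1(\Omega)^3\times H(\dive;\Omega)$ with $v^f\cdot\nu=0$, and let $\A=-M^{-1}\mathscr L$. We first record the facts about the direct problem that we need.

\begin{theo}\label{T0}
Assume A.1. The operator $\A$ with domain
\[
D(\A)=\{v\in V:\ v^s\in H^2,\ \dive v^f\in H^1\}
\]
is self-adjoint and nonnegative in $H$, and $D(\A^{1/2})=V$. Its graph norm is equivalent to $\norm v_{L^2}+\norm{v^s}_{H^2}+\norm{\dive v^f}_{H^1}$.

For $p\in\X$, problem \eqref{biot}--\eqref{source} has a unique finite energy solution, and $y=\p_t^2u$ belongs to
\[
\mathcal W=C([-T,T];D(\A))\cap C^1([-T,T];V)\cap C^2([-T,T];H).
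\]
It satisfies
\begin{equation}\label{y}
\p_t^2y+\A y=f:=M^{-1}\p_t^2F,\qquad y(0)=G,\quad\p_ty(0)=G':=M^{-1}\p_tF(0).
\end{equation}
If $y^0$ solves \eqref{y} with $f$ replaced by $0$, then
\begin{equation}\label{duh}
\norm{y-y^0}_{\mathcal W}+\norm{G'}_H\le C\norm p_{L^2},\qquad\norm{G'}_V\le C\norm p_{H^1}.
\end{equation}
\end{theo}

We measure the data by
\[
\D_\omega=\norm{y}_{H^2(-T,T;L^2(\omega))},\qquad
\D_\Gamma=\norm{(\mathsf S(y)\nu,\pi(y))}_{H^2(-T,T;H^{-1/2}(\Gamma)\times H^{1/2}(\Gamma))},
\]
where $\D_\Gamma$ may be infinite. We take $K=\Omega\setminus\omega$ for interior data and $K=\Ob$ for boundary data.

\begin{theo}[Stability]\label{T1}
Assume A.1, A.2 and A.3. Then $T_K<\infty$. If $T>T_K$, there is $C>0$ such that for all $p\in\X$
\begin{align}
C^{-1}\norm p_\X\le\D_\omega&\le C\norm p_\X&&\text{(interior data)},\label{main}\\
\norm p_\X&\le C\D_\Gamma&&\text{(boundary data)}.\label{mainb}
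\end{align}
In particular, either set of data determines $p$.
\end{theo}

In the setting of \cite{BY}, this reads as follows.

\begin{coro}\label{C1}
Assume A.1. Let $k=1$, $x_0\notin\Ob$, $\theta\in(0,1)$ and $c_*>0$. Suppose that on $\Ob$
\[
\mu_2\ne\mu_3,\quad \mu_j\ge c_*,\quad(x-x_0)\cdot\nabla\mu_j\le2(1-\theta)\mu_j,\quad\Phi_\ell\cdot(x-x_0)\ne0 .
\]
Let $D_0^2=\max_{\Ob}|x-x_0|^2-\min_{\Ob}|x-x_0|^2$. If $T>D_0/\sqrt{\theta c_*}$, then
\[
\norm p_{H^1}\le C\norm{\p_t^2u}_{H^2(\omega_T)}\qquad\text{for all }p\in H_0^2(\Omega)^2.
\]
\end{coro}

In \cite{BY} one needs $T>D_0/\sqrt\beta$ for a certain $\beta<\theta c_*$. So \eqref{old} holds with $\kappa=1$, in a shorter time, with fewer data and without a priori bounds. (The regularity of $R_\ell$ at $t=0$ required by \eqref{regR} is left implicit in \cite{BY}.)

It is natural to ask whether $T>T_K$ suffices without A.2. The next two theorems answer this question.

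\begin{theo}\label{T2}
Assume A.1 and A.3, and let $T>T_K$. Let $\D$ be $\D_\omega$ or $\D_\Gamma$. Then $\mathcal N=\{p\in\X:\D=0\}$ is finite dimensional, and $\operatorname{dist}_\X(p,\mathcal N)\le C\D$. If $R_\ell=\varsigma(t)\Phi_\ell(x)$ for $\ell=1,2$, with $\varsigma(0)=1$, then $\mathcal N=\{0\}$.
\end{theo}

\begin{theo}[Optimality]\label{T3}
\leavevmode
\begin{itemize}
\item[(i)] Let the coefficients be smooth and satisfy A.1, with speeds that do not cross. Suppose that some ray stays in the interior of $\Omega\setminus\omega$ for $|t|\le T$.

For $k=3$, the first inequality in \eqref{main} fails for every $R$ with smooth $\Phi_\ell$, $\det\Phi_1\ne0$ and $\Phi_2\ne0$. If moreover $R$ is independent of $t$, no estimate $\norm p_{H^1}\le C\D_\omega^\kappa$ with $\kappa>0$ holds on the unit ball of any space $H_0^j$, $j\ge2$.

For $k=1$, the first inequality in \eqref{main} fails for some constant $R_1=R_2\ne0$.
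\item[(ii)] There are $\Omega$ with $0\notin\Ob$, a set $\omega$, and smooth coefficients satisfying A.1, with three nowhere equal speeds and $T_{\Ob}<\infty$, for which the following holds. For every $T>0$ there are smooth $R_1,R_2$ with $k=1$ and $\Phi_1=\Phi_2=x$, and a nonzero $p\in C_0^\infty(\Omega)^2$, such that $u=0$ in $\omega_T$.
\item[(iii)] Uniqueness can fail for every $T$ if A.3 is replaced by $\Phi_1,\Phi_2\ne0$, even in a homogeneous medium.
\end{itemize}
\end{theo}

In (ii), Assumption A.3 holds with $\psi=|x|^2$, and the only hypothesis of Corollary \ref{C1} that fails is the convexity inequality for $\mu_3$.

Our results have some limits. The constants come from compactness and are not explicit. Observation on only a part of $\Gamma$ is not treated. We do not claim that $T_K$ is optimal when the speeds cross, when the longest rays graze $\p K$, or for each individual $R$ with $k<3$.

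Section 2 contains the Carleman estimates. Theorems \ref{T1} and \ref{T2} are proved in Section 3, Theorem \ref{T3} in Section 4, and Theorem \ref{T0} in Section 5.

\section{Carleman estimates for Biot's system}
\subsection{Reduction to a hyperbolic system}
As in \cite{IIY,BY}, we pass to the divergence and the curl. Put
\[
\T y=\big(y^s,\ \curl y^s,\ m^{1/2}(\dive y^s,\dive y^f)^T\big),\qquad N=B^{-1},\qquad P=N\p_t^2-\Delta.
\]

\begin{lemm}\label{Lred}
There is a first order operator $L=L(x,\nabla)$ with continuous coefficients and the following property. If $y\in\mathcal W$, $\p_t^2y+\A y=f$ and $\T f\in L^2(Q)$, then $Y=\T y$ belongs to $C([-T,T];H^1)\cap C^1([-T,T];L^2)$, and
\begin{equation}\label{Y}
PY=LY+N\T f,\qquad|\A y|\le C(|Y|+|\nabla Y|).
\end{equation}
\end{lemm}
\begin{proof}
Let $v=(\dive y^s,\dive y^f)$, $w=\curl y^s$ and $(a_{ij})=m^{-1}\Lambda$. We use the identities
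\[
\Delta y^s=\nabla v_1-\curl w,\qquad 2\varepsilon(y^s)\nabla\mu=2\sum_j\p_j\mu\,\nabla y^s_j+w\times\nabla\mu.
\]
They show that the solid ($i=1$) and fluid ($i=2$) components of $-\A y$ are
\[
\sum_{j=1}^2a_{ij}\nabla v_j-d_i\curl w+\sum_{j=1}^3\gamma_{ij}\nabla y_j^s+b_i(x)(v,w).
\]
Here $d_1=\mu_1$, the $\gamma_{ij}$ are scalar, the $b_i$ are linear maps, and all coefficients are $C^1$. This gives the inequality.

Now take the divergence of both components and the curl of the first. Second derivatives of $y^s$ arise only through $\Delta y^s$, which is of first order in $(v,w)$. Modulo first order terms in $Y$, we obtain $m^{-1}\Lambda\Delta v$ and $\mu_1\Delta w$. The solid component itself differs from $\mu_1\Delta y^s$ by first order terms in $Y$. Conjugating by $m^{1/2}$ and multiplying by $N$ gives the equation.
\end{proof}

\subsection{Carleman estimate for a hyperbolic system}
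Write $z=(z_0,\dots,z_3)=(t,x)$, and put
\[
g_0=-N,\qquad g_1=g_2=g_3=I,\qquad \norm v_\tau^2=\norm{\nabla_{t,x}v}^2+\tau^2\norm v^2,
\]
where $\norm\cdot$ is the $L^2$ norm in $z$. Let $\phi$ be a real quadratic polynomial, with derivatives $\phi_j,\phi_{jl}$. Let $P_\phi=e^{\tau\phi}Pe^{-\tau\phi}$ and $N'=\nabla\phi\cdot\nabla N$. For $\ell\in\R$, define a quadratic form in the vectors $\eta_0,\dots,\eta_3,\zeta$ by
\begin{align*}
\mathcal Q_z(\eta,\zeta)={}&4\sum_{j,l=0}^3\phi_{jl}\big(g_j\eta_j\cdot g_l\eta_l+\phi_j\phi_l\,g_j\zeta\cdot g_l\zeta\big)+2\ell\sum_{j=0}^3\big(\phi_j^2g_j\zeta\cdot\zeta-g_j\eta_j\cdot\eta_j\big)\\
&+2N'\eta_0\cdot\eta_0-2\phi_0^2N'\zeta\cdot\zeta-4\phi_0\sum_{j=1}^3\p_jN\eta_j\cdot\eta_0 .
\end{align*}

\begin{lemm}\label{Lcomm}
Let $N(x)$ be any symmetric $C^2$ matrix. For $\tau\ge1$ and real $v\in H^2$ supported in a fixed compact set,
\[
\norm{P_\phi v}^2\ge\tau\int\mathcal Q_z(\nabla_{t,x}v,\tau v)\,dz-C\norm v_\tau^2 .
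\]
\end{lemm}
\begin{proof}
We may take $v$ smooth. We have $-P_\phi=S+J$, where
\[
S=\sum_jg_js_j,\quad s_j=\p_j^2+\tau^2\phi_j^2,\qquad J=\sum_lg_lk_l,\quad k_l=-\tau(2\phi_l\p_l+\phi_{ll}).
\]
Since $N$ does not depend on $t$, $S$ is symmetric and $J$ is antisymmetric. Hence
\[
\norm{P_\phi v}^2\ge\norm{Sv}^2+([S,J]v,v)\ge2\ell\tau(Sv,v)+([S,J]v,v)-\ell^2\tau^2\norm v^2 .
\]
The term $2\ell\tau(Sv,v)$ gives the second sum in $\mathcal Q$. Next, $[s_j,k_l]=4\tau\phi_{jl}(\tau^2\phi_j\phi_l-\p_j\p_l)$, and
\[
[S,J]=\sum_{j,l}g_jg_l[s_j,k_l]-2\tau N's_0+\tau\sum_{j=1}^3(2\p_jN\,\p_j+\p_j^2N)(2\phi_0\p_t+\phi_{00}).
\]
One integration by parts gives the other terms of $\mathcal Q$, with an error $O(\norm v_\tau^2)$.
\end{proof}

Let $h$ be $C^2$ near $z_*$, with $h(z_*)=0$ and second order Taylor polynomial $h^{(2)}$. We use the weights
\begin{equation}\label{phi}
\phi=h^{(2)}+\tfrac\gamma2\big(dh(z_*)(z-z_*)\big)^2-\beta|z-z_*|^2,\qquad\gamma,\beta>0 .
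\end{equation}
Since $\phi=h+\gamma h^2/2-\beta|z-z_*|^2+o(|z-z_*|^2)$, we have
\begin{equation}\label{geo}
\phi\le-\tfrac\beta2|z-z_*|^2\quad\text{on }\{h\le0\},\text{ near }z_*.
\end{equation}
The parameter $\gamma$ contributes to $\mathcal Q_{z_*}$ the nonnegative form
\begin{equation}\label{gam}
4\gamma\Big(\Big|\sum_j\p_jh\,g_j\eta_j\Big|^2+\Big|\sum_j(\p_jh)^2g_j\zeta\Big|^2\Big).
\end{equation}
Recall an elementary fact. If a quadratic form is positive definite on the null space of a nonnegative form, then adding a large multiple of the latter makes it positive definite.

\begin{theo}\label{TC}
Assume A.1 and A.2. Let $x_*\in\Omega$ satisfy $\nabla\psi(x_*)\ne0$, and take $z_*=(0,x_*)$ and $h=\psi-\psi(x_*)$. There is $\gamma$ such that for every small $\beta>0$ the weight \eqref{phi} satisfies
\begin{multline}\label{carl}
\int e^{2\tau\phi}\big(\tau|\nabla_{t,x}W|^2+\tau^3|W|^2\big)dz+\int e^{2\tau\phi|_{t=0}}\big(|\nabla W|^2+|W|^2\big)\big|_{t=0}dx\\
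\le C\int e^{2\tau\phi}|(P-L)W|^2dz
\end{multline}
for large $\tau$. This holds for all $W\in C(\R;H^1)\cap C^1(\R;L^2)$ with $PW\in L^2$ that are supported in a small neighborhood of $z_*$.
\end{theo}
\begin{proof}
Mollification in $t$ and elliptic regularity reduce us to $W\in H^2$. First order terms can be absorbed for large $\tau$, so we take $L=0$.

Near $x_*$, a $C^2$ orthogonal change of basis makes $N$ block diagonal, with one block for each distinct eigenvalue of $N(x_*)$. This produces only first order terms. It also preserves the diagonal blocks of $\nabla N(x_*)$, since a commutator with $N(x_*)$ has zero diagonal blocks. We may therefore treat one block and suppose that $N(x_*)=\mu_j(x_*)^{-1}I$.

Take $\beta=0$ first. On the null space of \eqref{gam} we have $\zeta=0$ and $\sum_{i\ge1}\p_i\psi\,\eta_i=0$. There,
\[
\mathcal Q_{z_*}=4\sum_{i,l\ge1}\p_i\p_l\psi\,\eta_i\cdot\eta_l-2\ell\sum_{i\ge1}|\eta_i|^2+\frac2{\mu_j}\Big(\ell-\frac{\nabla\psi\cdot\nabla B}{\mu_j}\Big)\eta_0\cdot\eta_0 .
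\]
By A.2 we can choose $\ell$ with
\[
\max_{|e|=1}\mu_j^{-1}(\nabla\psi\cdot\nabla B)e\cdot e<\ell<2\min_{|\vartheta|=1,\ \vartheta\perp\nabla\psi}\psi''\vartheta\cdot\vartheta .
\]
Then $\mathcal Q_{z_*}$ is positive definite for large $\gamma$. This persists for small $\beta$ and for $z$ near $z_*$, and one weight serves for all blocks. Lemma \ref{Lcomm} gives $\tau\norm v_\tau^2\le C\norm{P_\phi v}^2$ for $v=e^{\tau\phi}W$. This bounds the first term of \eqref{carl}.

For the second term, integrate over $t<0$ the derivative of
\[
E(t)=\int\big(N\p_tv\cdot\p_tv+|\nabla v|^2+\tau^2|v|^2\big)dx.
\]
Since $\norm{Pv-P_\phi v}\le C\tau\norm v_\tau$, we get
\[
E(0)\le C\norm{P_\phi v}\norm v_\tau+C\tau\norm v_\tau^2\le C\norm{P_\phi v}^2.\qedhere
\]
\end{proof}

\subsection{Unique continuation}
We now extend Tataru's theorem to $P$, with no condition on the multiplicities. The Gaussian multiplier and the final Phragm\'en--Lindel\"of argument are his \cite{Tat}; see also \cite{LL}.

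\begin{theo}\label{TU}
Let $Y\in H^1$ solve $PY=LY$ near $z_*$ and vanish where $h>0$. Suppose that $h\in C^2$, $h(z_*)=0$, and $|\nabla h|^2-(\p_th)^2N$ is invertible at $z_*$. Then $Y=0$ near $z_*$.
\end{theo}
\begin{proof}
Let $z_*=0$, and take $\beta=1$ in \eqref{phi}. On the null space of \eqref{gam} we have $\zeta=0$. If also $\eta_0=0$, then $\mathcal Q_0$ is positive definite for $\ell$ very negative. Hence we can fix $\ell$ and $\gamma$ so that $\mathcal Q_0+\gamma|\eta_0|^2$ is positive definite.

Let $\mathsf G=\exp(\epsilon\p_t^2/2\tau)$. From $\mathsf Gt=(t+\epsilon\tau^{-1}\p_t)\mathsf G$ we get
\[
\mathsf G(\p_j-\tau\phi_j)=(\p_j-\epsilon\phi_{0j}\p_t-\tau\phi_j)\mathsf G .
\]
Introduce linear coordinates $\tilde z$ by $x=\tilde x$ and $t=\tilde t-\epsilon\sum_j\phi_{0j}\tilde z_j$. The operator in parentheses on the right is then $\tilde\p_j-\tau\tilde\p_j\tilde\phi$. Here $\tilde\phi$ is the quadratic polynomial in $\tilde z$ with gradient $d\phi(0)$ at $0$ and Hessian $(\phi_{jl}-\epsilon\phi_{0j}\phi_{0l})$. Therefore
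\[
\mathsf Ge^{\tau\phi}(P-L)=\tilde P\,\mathsf Ge^{\tau\phi},
\]
where $\tilde P$ is the operator $P_{\tilde\phi}$ in the variables $\tilde z$, plus a term bounded from $\norm\cdot_\tau$ to $L^2$.

Fix $\epsilon$ so small that the positivity persists for $\tilde\phi$. Note that $\tilde\p_0$ is a multiple of $\p_t$. Lemma \ref{Lcomm} gives $\rho>0$ such that, for large $\tau$,
\begin{equation}\label{sub}
\tau\norm v_\tau^2\le C\norm{\tilde Pv}^2+C\tau\norm{\p_tv}^2\quad\text{if }\supp v\subset\{|t|\le3\rho,\ |x|\le\rho\}.
\end{equation}
We take $\rho$ so small that \eqref{geo} and the hypotheses on $Y$ hold for $|z|\le\rho$.

Let $W=\chi Y$, where $\chi\in C_0^\infty(|z|<\rho)$ equals $1$ near $0$, and let $w=\mathsf Ge^{\tau\phi}W$. By \eqref{geo}, $\norm{e^{\tau\phi}W}_\tau\le C\tau$ and $\norm{\tilde Pw}=O(e^{-c\tau})$. The kernel of $\mathsf G$ is Gaussian, so $w=O(e^{-c\tau})$ in $H^1(|t|\ge2\rho)$. Splitting the time frequencies at $\delta\tau$ gives, for each $\delta>0$,
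\[
\norm{\p_tw}\le\delta\tau\norm w+O(e^{-c_\delta\tau}).
\]
Apply \eqref{sub} to $\chi_0(t)w$, with $\chi_0=1$ on $[-2\rho,2\rho]$, and choose $\delta$ small. We obtain $\norm w\le Ce^{-c\tau}$ for some $c>0$.

Let $g\in L^2$ have bounded time frequencies. The entire function $\tau\mapsto\int e^{\tau(\phi+c)}W\cdot g\,dz$ has exponential type and is bounded on the imaginary axis. For large real $\tau$ it is bounded by $e^{c\tau}\norm w\norm{\mathsf G^{-1}g}\le C$. By the Phragm\'en--Lindel\"of principle it is bounded for $\operatorname{Re}\tau\ge0$. By the Paley--Wiener theorem, the image of the measure $W\cdot g\,dz$ under $\phi+c$ is supported in $(-\infty,0]$. Such $g$ are dense, so $W=0$ in $\{\phi>-c\}$.
\end{proof}

The \emph{travel time} of a Lipschitz curve is $\int|dx|/c_0$.

\begin{coro}\label{CU}
Let $Y\in H^1$ solve $PY=LY$ in $O\times(-T,T)$, with $O$ open. Let $a$ and $b$ be joined in $O$ by a curve of travel time $t_1$. If $Y=0$ for $x$ near $a$ and $|t|<T$, then for each $T'<T-t_1$ we have $Y=0$ for $x$ near $b$ and $|t|<T'$.
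\end{coro}
\begin{proof}
Suppose first that $b$ lies in a ball $\{|x-a|<\rho\}\subset O$ on which $c_0>c$. Let $\epsilon$ be small, and let $g\in C_0^\infty(-T,T)$ satisfy $0\le g<\rho-\epsilon$ and $|g'|\le c$. The surfaces $|x-a|=\epsilon+sg(t)$, $0\le s\le1$, satisfy the hypothesis of Theorem \ref{TU}. By continuity in $s$, we get $Y=0$ for $|x-a|<\epsilon+g(t)$. This proves the claim with $t_1$ replaced by $|b-a|/c$. The general case follows by subdividing the curve finely.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}
We assume A.1 throughout this section.

\subsection{Rays and observability}
In this subsection $K=\Omega\setminus\omega$ and $T>T_K$. Along any ray, the function $\varphi=\nabla\psi(x)\cdot\xi$ satisfies
\begin{equation}\label{conv}
\frac d{dt}\psi(x)=\frac\varphi{|\xi|^2},\qquad\dot\varphi\in\frac{\psi''\xi\cdot\xi}{|\xi|^2}-\frac{|\xi|^2}2\nabla\psi\cdot\mathcal G .
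\end{equation}
Under A.2, compactness gives $\delta>0$ such that
\begin{equation}\label{conv2}
\dot\varphi\ge\delta\quad\text{almost everywhere on }\{|\varphi|\le\delta\}.
\end{equation}

\begin{lemm}\label{Lray}
Let $x_*\in K$ and $|\vartheta|=1$. There is a ray in $\Omega$, defined between the times $0$ and $t_1$ with $0<|t_1|<T$, such that
\[
x(0)=x_*,\qquad\xi(0)=\vartheta/c_0(x_*),\qquad|\dot x|=c_0(x),\qquad x(t_1)\in\omega.
\]
If A.2 holds and $\vartheta\perp\nabla\psi(x_*)$, then $\psi(x(t))>\psi(x_*)$ for $t\ne0$.
\end{lemm}
\begin{proof}
The least eigenvalue $c_0^2$ of $B$ is Lipschitz. Where it is differentiable, its gradient is $(\p_jBe\cdot e)_j$ for any corresponding unit eigenvector $e$. Mollify $c_0^2$ to get $c_\epsilon^2$, and follow the Hamiltonian flow of $c_\epsilon(x)|\xi|$ on the level $1$. The map $\mathcal G$ is upper semicontinuous with convex values. Hence a subsequence of these curves converges to a ray with $c_0|\xi|=1$, defined in both time directions until it leaves a compact neighborhood of $K$.

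Since $T>T_K$, this ray leaves $K$ at some time in $(-T,T)$. In the last assertion $\varphi(0)=0$, so $\varphi(t)$ has the sign of $t$ by \eqref{conv2}. Now use \eqref{conv}.
\end{proof}

We shall use the viability theorem in the following form \cite[Chapter 3]{Aubin}. Let $Z\subset\R^n$ be locally compact, and let $\mathcal F$ be upper semicontinuous on $Z$ with nonempty compact convex values. Suppose that whenever a $C^1$ function $h$ has a strict local maximum relative to $Z$ at a point $z$, some $X\in\mathcal F(z)$ satisfies $dh(z)X\le0$. Then from each point of $Z$ starts a solution of $\dot z\in\mathcal F(z)$ that stays in $Z$ for a positive time.

\begin{lemm}\label{Lobs}
Every solution $y\in\mathcal W$ of $\p_t^2y+\A y=0$ satisfies
\[
\norm{\A y(0)}_H\le C\big(\norm{\p_t^2y}_{L^2(\omega_T)}+\norm{y(0)}_H+\norm{\p_ty(0)}_H\big).
\]
\end{lemm}
\begin{proof}
Otherwise there are solutions $y_n$ for which the conserved quantity
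\[
\norm{\p_t^2y_n}_H^2+\norm{\A^{1/2}\p_ty_n}_H^2
\]
equals $1$, while the right-hand side tends to $0$. By interpolation $\A^{1/2}y_n(0)\to0$, so $y_n\to0$ in $C^1([-T,T];H)$. Hence $Y_n=\T y_n$ tends weakly to $0$ in $H^1(Q)$.

\emph{Step 1: the defect measure.} By \cite{Ge,Tar}, a subsequence has a defect measure $\mathsf m$. This is a nonnegative Hermitian matrix measure on the cosphere bundle of $Q$ such that $(\Op(a)Y_n,Y_n)\to\int\tr(a\,d\mathsf m)$ for compactly supported operators of order two. It vanishes if and only if $Y_n\to0$ in $H^1_{\rm loc}(Q)$.

Let $\sigma$ be dual to $t$. The equation $PY_n=LY_n$ gives $(\sigma^2N-|\xi|^2)\mathsf m=0$, so $\sigma\ne0$ on the support. Since $\p_t^2Y_n\to0$ in $H^{-1}_{\rm loc}(\omega_T)$, we have $\sigma^2\mathsf m=0$ over $\omega_T$, and so $\mathsf m=0$ there. The $Y_n$ are real, so it suffices to consider the half $\sigma<0$. We normalize it by $\sigma=-1$.

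Take a symmetric operator $\Op(a)$ with real scalar symbol of order one, and pass to the limit in $\operatorname{Im}((P-L)Y_n,\Op(a)Y_n)=0$. Calder\'on's bound $\norm{[N,\Op(a)]}_{L^2\to L^2}\le C\norm N_{C^1}$ allows us to compute as if $N$ were smooth. We get
\[
\int\tr\Big[\big(2N\p_ta+2\xi\cdot\nabla_xa+\nabla N\cdot\nabla_\xi a+a\,l\big)d\mathsf m\Big]=0,
\]
where the continuous matrix $l$ comes from $L$. The density of $\mathsf m$ takes values in the eigenspace $\{Be=|\xi|^{-2}e\}$, and $\nabla N=-N(\nabla B)N$. Thus the measure $\mathsf n=2|\xi|^2\tr\mathsf m$ satisfies
\begin{equation}\label{transp}
\int(X\cdot\nabla_{t,x,\xi}a+ba)\,d\mathsf n=0\qquad\text{for all }a\in C^1_0(Q\times\R^3).
\end{equation}
Here $b$ is bounded and, $\mathsf n$-almost everywhere,
\[
X\in\mathcal F:=\{1\}\times\{\xi/|\xi|^2\}\times\big(-\tfrac12|\xi|^2\mathcal G\big).
\]

\emph{Step 2: propagation.} Let $Z=\supp\mathsf n$, and let $h|_Z$ have a strict local maximum $0$ at $z$. Suppose that $dh(z)>0$ on $\mathcal F(z)$. Then $X\cdot\nabla h\ge c>0$ near $z$. Insert in \eqref{transp} the function $(h+\delta)_+^2$, cut off to a small neighborhood of $z$. For small $\delta$, the integrand on $Z$ is
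\[
(h+\delta)_+\big(2X\cdot\nabla h+b(h+\delta)_+\big).
\]
It is nonnegative, and positive near $z$, which contradicts $z\in Z$.

So the viability theorem applies to $\mathcal F$, and likewise to $-\mathcal F$. (For a similar argument with continuous vector fields, see \cite{BDL}.) As $Z$ lies over $K\times(-T,T)$ and $\xi$ is bounded on $Z$, each point of $Z$ lies on a ray that stays in $K$ for all $|t|<T$. Since $T>T_K$, the set $Z$ is empty.

\emph{Step 3: conclusion.} Now $Y_n\to0$ in $H^1_{\rm loc}(Q)$. By \eqref{Y} and the hypothesis on $\omega_T$, we have $\p_t^2y_n\to0$ in $L^2_{\rm loc}(-T,T;H)$. For $\chi\in C_0^\infty(-T,T)$,
\[
\int\chi\big(\norm{\p_t^2y_n}_H^2-\norm{\A^{1/2}\p_ty_n}_H^2\big)dt=-\int\chi'(\p_t^2y_n,\p_ty_n)_H\,dt\longrightarrow0 .
\]
This contradicts the normalization.
\end{proof}

\subsection{Preliminary estimates}
The next lemma recovers $p$ from the part of $G$ that propagates.

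\begin{lemm}\label{Lstat}
Let $E\subset\Ob$ be compact, and suppose that A.3 holds on $E$ with $\psi$ replaced by $\phi\in C^2$. For large $\tau$ and all $p\in\X$ supported in $E$,
\[
\int e^{2\tau\phi}\big(|p|^2+|\nabla p|^2\big)dx\le C\int e^{2\tau\phi}\mathcal Y^2dx,\qquad\mathcal Y=|\T G|+|\nabla\T G| .
\]
\end{lemm}
\begin{proof}
After enlarging $E$ slightly, we may assume by density that $p\in H_0^2$. From \eqref{G},
\begin{align}
\varrho_{22}\Phi_1p_1-\varrho_{12}\Phi_2p_2&=\varrho\,G^s,\label{i}\\
\dive(\varrho_{22}^{-1}\Phi_2p_2)&=\dive\big(G^f+\varrho_{22}^{-1}\varrho_{12}G^s\big).\label{ii}
\end{align}
Let $X=\Phi_2\cdot\nabla$ and $w=(p_2,\nabla p_2)\in H_0^1$. Equation \eqref{ii} and its gradient give $|Xw|\le C(|w|+\mathcal Y)$.

Let $n$ be the component of $\varrho_{12}\Phi_2$ orthogonal to $\operatorname{Ran}\Phi_1$. Projecting \eqref{i} gives $|np_2|+|\nabla(np_2)|\le C\mathcal Y$, and therefore $|n|^2|w|\le C\mathcal Y$.

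For $v=e^{\tau\phi}w$, an integration by parts yields
\[
\norm{e^{\tau\phi}Xw}^2=\norm{Xv-\tau(X\phi)v}^2\ge\tau\int\big(\tau(X\phi)^2+X^2\phi+(\dive\Phi_2)X\phi\big)|v|^2dx .
\]
By A.3 and compactness, there are $C_1,c>0$ such that
\[
C_1(X\phi)^2+C_1|n|^4+X^2\phi+(\dive\Phi_2)X\phi\ge c\quad\text{on }E.
\]
For $\tau\ge C_1$ it follows that $c\tau\norm v^2\le C\norm v^2+C\tau\norm{e^{\tau\phi}\mathcal Y}^2$. This bounds $p_2$ and $\nabla p_2$ for large $\tau$. Since $\Phi_1$ has rank $k$, equation \eqref{i} then bounds $p_1$ and $\nabla p_1$.
\end{proof}

For boundary data we enlarge the domain. Choose a smooth neighborhood $\tilde\Omega$ of $\Ob$, and extend the coefficients, $R$ and $\psi$ to it with the same regularity. If $\tilde\Omega$ is close to $\Omega$, the assumptions persist. Put $\tilde\omega=\tilde\Omega\setminus\Ob$, so that $\tilde\Omega\setminus\tilde\omega=K$. We extend $p,y,f,G,G'$ by zero.

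The boundary conditions give $y(t)\in\tilde V$. Green's formula gives
\begin{equation}\label{ext}
\p_t^2y+\tilde\A y=f+g\ \text{ in }\tilde V',\qquad\langle g,v\rangle=\int_\Gamma\big(\mathsf S(y)\nu\cdot v^s+\pi(y)\,v^f\cdot\nu\big).
\end{equation}
By the trace theorems, $\norm g_{H^2(-T,T;\tilde V')}\le C\D_\Gamma$. Also $g(0)=0$, because $G^s\in H^2_0$ and $\dive G^f\in H_0^1$.

\begin{lemm}\label{Lfred}
Assume A.3 and $T>T_K$. For $\D=\D_\omega$ or $\D=\D_\Gamma$,
\begin{equation}\label{fred}
\norm p_\X\le C(\D+\norm p_{L^2})\qquad\text{for all }p\in\X.
\end{equation}
\end{lemm}
\begin{proof}
Lemma \ref{Lstat}, with $E=\Ob$, $\phi=\psi$ and $\tau$ fixed, and Theorem \ref{T0} give
\[
\norm p_\X\le C(\norm{\A G}_H+\norm p_{L^2}).
\]
For interior data, it remains to apply Lemma \ref{Lobs} to $y^0$ and use \eqref{duh}.

For boundary data with $\D_\Gamma<\infty$, let $w=(1+\tilde\A)^{-1}g$. Its norm in $H^2(-T,T;\tilde V)$ is at most $C\D_\Gamma$. The function $\hat y=y-w$ solves
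\[
\p_t^2\hat y+\tilde\A\hat y=f+w-\p_t^2w,\qquad\hat y(0)=G,\quad\p_t\hat y(0)=G'-\p_tw(0).
\]
Let $\hat y^0$ be the solution of the homogeneous equation with the same initial data. By Duhamel's formula (see Section 5), $\p_t^2(\hat y-\hat y^0)$ is bounded in $L^2$ by $C(\norm p_{L^2}+\D_\Gamma)$. Moreover $\hat y=-w$ in $\tilde\omega$. Lemma \ref{Lobs} in $\tilde\Omega$, applied to $\hat y^0$, now gives $\norm{\A G}_H\le C(\D_\Gamma+\norm p_{L^2})$.
\end{proof}

\subsection{Uniqueness}
\begin{lemm}\label{Luniq}
Let $K=\Omega\setminus\omega$ and $T>T_K$. Assume A.3, and assume either A.2 or $R_\ell=\varsigma(t)\Phi_\ell(x)$. If $p\in\X$ and $y=0$ in $\omega_T$, then $p=0$.
\end{lemm}
\begin{proof}
Assume A.2 first, and let $Y=\T y$. Since $G=y(0)$ vanishes in $\omega$, and A.3 implies $\Phi_2\ne0$, we have $\supp p\subset K$. Suppose that $p\ne0$, and let $x_*$ maximize $\psi$ on $\supp p$.

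If $\nabla\psi(x_*)=0$, then A.2 makes $x_*$ a strict local minimum of $\psi$. It would be an isolated point of $\supp p$, which is impossible. Hence $\nabla\psi(x_*)\ne0$.

\emph{Step 1: $Y$ vanishes on one side of the level set.} In $O=\{\psi>\psi(x_*)\}$ we have $p=0$, so $PY=LY$. Take the ray of Lemma \ref{Lray} with $\vartheta\perp\nabla\psi(x_*)$. It joins points of $O$ arbitrarily close to $x_*$ to a point of $\omega$, within $O$ and in travel time less than $|t_1|$.

Let $\delta=(T-|t_1|)/2$. If $U$ is a small neighborhood of $x_*$, any two points of $U\cap O$ can be joined in $O$ in travel time less than $\delta$. By Corollary \ref{CU},
\begin{equation}\label{van}
Y=0\quad\text{in }(U\cap O)\times(-\delta,\delta).
\end{equation}

\emph{Step 2: crossing the level set.} Let $\phi=\phi^0(x)-\beta t^2$ be the weight of Theorem \ref{TC}. We have $\nabla\phi^0(x_*)=\nabla\psi(x_*)$. If $\Phi_2\cdot\nabla\psi=0$ at $x_*$, then at this point
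\[
(\Phi_2\cdot\nabla)^2\phi^0=(\Phi_2\cdot\nabla)^2\psi-2\beta|\Phi_2|^2.
\]
So for small $\beta$, Assumption A.3 holds for $\phi^0$ near $x_*$.

Let $W=\chi_1(x)\chi_2(t)Y$, where the cutoffs have small supports and equal $1$ near $x_*$ and $0$. Put
\[
I(\tau)=\int e^{2\tau\phi^0}\big(|\chi_1p|^2+|\nabla(\chi_1p)|^2\big)dx .
\]
We apply Lemma \ref{Lstat} to $\chi_1p$, and Theorem \ref{TC} to $W$. By \eqref{van} and \eqref{geo}, all terms that contain a derivative of a cutoff are $O(e^{-c\tau})$. Since $Y(0)=\T G$ and $|\T f|\le C(|p|+|\nabla p|)$, we obtain
\begin{align*}
I(\tau)&\le C\int e^{2\tau\phi^0}\big(|W|^2+|\nabla W|^2\big)\big|_{t=0}dx+O(e^{-c\tau})\\
&\le CI(\tau)\int_\R e^{-2\tau\beta t^2}dt+O(e^{-c\tau}).
\end{align*}
The last integral tends to $0$, so $I(\tau)=O(e^{-c\tau})$. Therefore $\chi_1p=0$ in $\{\phi^0>-c/2\}$, which is a neighborhood of $x_*$. This contradicts $x_*\in\supp p$.

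Now let $R_\ell=\varsigma(t)\Phi_\ell(x)$. We use a Volterra equation, as in \cite{Ya}. With $v(t)=\cos(t\sqrt\A)G$,
\[
y(t)=v(t)+\int_0^t\varsigma'(t-s)v(s)\,ds .
\]
Hence $v=0$ in $\omega_T$. The function $\T v$ solves $PY=LY$ in all of $Q$. By Lemma \ref{Lray} and Corollary \ref{CU}, it vanishes near every point of $\Omega\times\{0\}$. Thus $\T G=0$, and Lemma \ref{Lstat} gives $p=0$.
\end{proof}

\subsection{Completion of the proofs}
The space $\{p\in\X:\D<\infty\}$, with norm $\norm p_\X+\D$, is complete and embeds compactly in $L^2$. So \eqref{fred} implies, by Peetre's lemma, that $\mathcal N$ is finite dimensional and that $\operatorname{dist}_\X(p,\mathcal N)\le C\D$.

For interior data, Lemma \ref{Luniq} gives $\mathcal N=\{0\}$, both under A.2 and for separated variables. If $\D_\Gamma=0$, then $g=0$ in \eqref{ext}. The extension of $y$ then solves \eqref{y} in $\tilde\Omega$ and vanishes in $\tilde\omega$, so Lemma \ref{Luniq} applies in $\tilde\Omega$. This proves Theorem \ref{T2}, estimate \eqref{mainb}, and the first inequality in \eqref{main}. The second inequality follows from Theorem \ref{T0}.

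Finally, by \eqref{conv2}, the set $\{|\varphi|\le\delta\}$ on any ray is an interval of length at most $2$. Before and after it, $\psi(x(t))$ is monotone, with derivative bounded away from zero. Hence $T_K<\infty$, and Theorem \ref{T1} is proved.\hfill$\square$

\begin{proof}[Proof of Corollary \ref{C1}]
Take $\psi=|x-x_0|^2/2$. Since $\mu_2\ne\mu_3$, the set $\mathcal G$ is the convex hull of the $\nabla\mu_j$ with $\mu_j=|\xi|^{-2}$. So A.2 and A.3 hold, and $\dot\varphi\ge\theta$ in \eqref{conv}.

Consider a ray in $\Ob$ defined on $[-T',T']$. Reversing it if necessary, we may suppose that $\varphi(0)\ge0$. Then $\frac d{dt}|x-x_0|^2\ge2c_*\theta t$ for $t>0$, so $c_*\theta T'^2\le D_0^2$. Therefore $T_K\le D_0/\sqrt{\theta c_*}$, and \eqref{main} applies.
\end{proof}

\section{Proof of Theorem \ref{T3}}
\subsection{The observation time}
The principal symbol $\mathbf a(x,\xi)$ of $\A$ is diagonalizable, with eigenvalues $0$ and $\mu_j|\xi|^2$. Let
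\[
d(s)=s\prod(s-\mu_j|\xi|^2),
\]
the product being over the distinct functions $\mu_j$. Then $d(\sigma^2)I=(\sigma^2-\mathbf a)\tilde{\mathbf a}$, where $\tilde{\mathbf a}$ is a polynomial in $(\sigma,\xi)$. On $\sigma^2=\mu_j|\xi|^2$, the matrix $\tilde{\mathbf a}$ is a nonzero multiple of the eigenprojector. Composing $\p_t^2+\A$ with a differential operator of symbol $\tilde{\mathbf a}$, as in \cite{De}, gives a system with scalar principal symbol and simple characteristics along the ray.

Ralston's construction of Gaussian beams \cite{Ra} applies to such a system, the transport equations being linear systems of ordinary differential equations. It yields, for $|t|\le T$,
\[
U_h=e^{i\Theta/h}(a_0+ha_1+\cdots),\qquad(\p_t^2+\A)U_h=O(h^\infty),
\]
supported in an arbitrarily thin tube around the ray. Here $\operatorname{Im}\Theta\ge c|x-x(t)|^2$, and along the ray $\Theta=0$ and $\nabla\Theta=\xi(t)$. The value of $a_0$ at $(x(0),0)$ is any prescribed real eigenvector of $\mathbf a(x(0),\xi(0))$ for the eigenvalue $1$.

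Put $W=\operatorname{Re}U_h(0)$, so that $\norm{\A W}\asymp h^{-5/4}$. By the energy estimate, $\cos(t\sqrt\A)W$ differs from the even part in $t$ of $\operatorname{Re}U_h$ by $O(h^\infty)$ in $C^2([-T,T];H)$. This even part vanishes in $\omega$.

Suppose that $p$ is supported in $\Omega\setminus\omega$. The function $\cos(t\sqrt\A)(G-W)-(G-W)$ is bounded in $C^2([-T,T];H)$ by $C\norm{\A(G-W)}$. Hence \eqref{duh} gives
\begin{equation}\label{beam}
\D_\omega\le C\norm{\A(G-W)}+C\norm p_{H^1}+O(h^\infty).
\end{equation}
The term $\norm p_{H^1}$ is absent if $R$ is independent of $t$.

Let $k=3$. After a small perturbation of the ray, $\Phi_2\cdot\nabla\Theta\ne0$ on the support of $U_h(0)$. By successive divisions we can then solve \eqref{ii} modulo $O(h^\infty)$, with $W$ in place of $G$, in the form
\[
p_2=\operatorname{Re}\,e^{i\Theta/h}(b_0+hb_1+\cdots).
\]
Define $p_1$ by \eqref{i}, again with $W$ in place of $G$. Then $G^s=W^s$ and $\dive(G^f-W^f)=O(h^\infty)$, so $\A(G-W)=O(h^\infty)$. Moreover $\norm p_{H^j}=O(h^{3/4-j})$. Thus $\D_\omega=O(h^{-1/4})$, while $\norm p_\X\ge ch^{-5/4}$, and \eqref{main} fails.

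If $R$ is independent of $t$, then $\D_\omega=O(h^\infty)$. Interpolating between $H^1$ and $H^3$, and using $\norm p_{H^2}\ge ch^{-5/4}$, we get $\norm p_{H^1}\ge ch^{-1/4}$. The sources $h^jp$ therefore exclude any H\"older estimate.

Let $k=1$. We can choose the eigenvector in the form $M^{-1}(\alpha_1\Phi,\alpha_2\Phi)$: take $\Phi=\xi(0)$ for a compressional ray, and $\Phi\perp\xi(0)$, $\alpha_2=0$ for a shear ray. Let $R_1=R_2=\Phi$ and $p_\ell=\alpha_\ell\chi\operatorname{Re}e^{i\Theta(0)/h}$, where $\chi$ is a cutoff equal to $1$ near $x(0)$. The leading amplitudes of $G$ and $W$ agree at $x(0)$, so $\norm{\A(G-W)}=O(h^{-3/4})$. By \eqref{beam}, estimate \eqref{main} fails again. This proves (i).

\subsection{An invisible source under geometric control}
The source will be a sum of thin oscillating layers that accumulate at two spheres. The wave emitted by each layer is cut off inside the two neighboring layers.

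\medskip\noindent\emph{Step 1: the medium.} Let $\Omega=\{2<|x|<5\}$ and $\Omega\setminus\omega=\{3\le|x|\le4\}$. Choose a smooth function $\alpha(|x|)\in[0,\pi/2]$, equal to $0$ for $|x|\le3.4$ and to $\pi/2$ for $|x|\ge3.6$. With $e=(\cos\alpha,\sin\alpha)^T$ and $J=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, set
\[
m=J^TJ,\qquad\Lambda=J^T\big(I+(|x|^4-1)ee^T\big)J,\qquad\mu=\tfrac14 .
\]
Then $q>0$, $1\le r\le|x|^4$ and $\lambda r-q^2=|x|^4-r/2>0$, so A.1 holds. The speeds are $\frac12$, $1$ and $|x|^2$. The rays are straight lines, or images of straight lines under the inversion $x\mapsto x/|x|^2$. Hence $T_{\Ob}<\infty$.

We have $\varrho_{12}=\varrho_{22}=1$. Also $q=r=1$ for $|x|\le3.4$, and $q=r=|x|^4$ for $|x|\ge3.6$. In these two zones, if $u^s=0$ and $F_1=F_2$, both equations of \eqref{biot} reduce to
\begin{equation}\label{ac}
\p_t^2u^f-\nabla(r\dive u^f)=F_2 .
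\end{equation}

\medskip\noindent\emph{Step 2: the layers.} For $n\in\mathbb Z$, put
\[
\rho_n=\tfrac72+\tfrac12\operatorname{sgn}(n)(1-2^{-|n|}),\qquad\delta_n=2^{-|n|}/100,\qquad s_n=(|x|-\rho_n)/\delta_n .
\]
Write $\hat x=x/|x|$. Choose smooth $\chi_1,\chi_2$ on the unit sphere with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=0$ near $(\pm1,0,0)$ and $\supp\chi_2\subset\{|\hat x_1|>0.9\}$. Let $\chi\in C_0^\infty(-3,3)$ equal $1$ on $[-2,2]$. Define
\[
S_n=\chi_1(\hat x)\sin(\delta_n^{-3}\hat x_1)+\chi_2(\hat x)\sin(\delta_n^{-3}\hat x_2),\qquad f_n=\chi(s_n)\big(\tfrac12+s_n^2-(s_n-S_n)^2\big).
\]
The $f_n$ have disjoint supports, and they have two further properties.

First, $f_n\ge\frac14$ on the corrugated shell $\mathcal B_n=\{|s_n-S_n|\le\frac12\}$, which is contained in $\{|s_n|\le2\}$.

Second, $f_n=\chi(s_n)(2s_nS_n+\frac12-S_n^2)$ contains no non-oscillating term. It is a finite sum of terms
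\begin{equation}\label{osc}
b(x)\,e^{i\delta_n^{-3}\varphi(x)},\qquad|\p^\gamma b|\le C_\gamma\delta_n^{-C-|\gamma|},
\end{equation}
with $\varphi$ among $\pm\hat x_j$, $\pm2\hat x_j$ ($j=1,2$) and $\pm\hat x_1\pm\hat x_2$. By the choice of $\chi_1$ and $\chi_2$, we have $|\nabla\varphi|\ge c$ on $\supp b$. Derivatives of $f_n$ have the same form.

\medskip\noindent\emph{Step 3: the wave of one layer.} We construct a smooth solution $u_n$ of
\[
M\p_t^2u_n-\mathscr Lu_n=(f_nx,f_nx),\qquad u_n=\p_tu_n=0\ \text{ at }t=0,
\]
in a spherical shell that contains $\mathcal B_{n-1}$ and $\mathcal B_{n+1}$.

For $|n|\le1$, take the solution of \eqref{biot}. The initial acceleration lies in the domain of every power of $\A$, so this solution is smooth in the interior by \eqref{Y} and elliptic regularity.

For $|n|\ge2$, we solve \eqref{ac} by
\[
u_n^s=0,\qquad u_n^f=\tfrac12t^2f_nx+\nabla\int_0^t(t-s)\pi_n(s)\,ds,
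\]
where $\pi_n$ has zero initial data and
\[
\p_t^2\pi_n-r\Delta\pi_n=g_n:=r\dive(f_nx).
\]

For $n\le-2$ we take $r=1$ in all of $\R^3$. By Kirchhoff's formula, $\p_t\pi_n(x,t)$ is $t$ times the mean of $g_n$ over the sphere $\{x':|x'-x|=|t|\}$. Let $|x|\le\rho_n-4\delta_n$. On $\supp g_n$ we have $x'\cdot(x'-x)\ge\delta_n$. The vector field
\[
Z=\nabla\varphi(x')-\frac{\nabla\varphi(x')\cdot(x'-x)}{x'\cdot(x'-x)}\,x'
\]
is tangent to that sphere, and its derivatives of order $j$ are $O(\delta_n^{-1-j})$. Since $\varphi$ is homogeneous of degree zero, $Z\cdot\nabla\varphi=|\nabla\varphi|^2\ge c^2$. Each integration by parts along $Z$ in \eqref{osc} therefore gains a factor $\delta_n^3\delta_n^{-2}=\delta_n$. So $\pi_n$ and all its derivatives are $O(\delta_n^\infty)$ for $|x|\le\rho_n-4\delta_n$ and $|t|\le T$.

For $n\ge2$, the Kelvin transform $\pi_n(x,t)=|x|^{-1}\tilde\pi_n(x/|x|^2,t)$ turns $\p_t^2-|x|^4\Delta$ into $\p_t^2-\Delta$. It preserves the form \eqref{osc}. The same argument gives the same decay for $|x|\ge\rho_n+4\delta_n$.

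In all cases, each derivative of $u_n$ is bounded by a power of $\delta_n^{-1}$. By a diagonal argument, there are $\beta_n=\beta_{-n}\in(0,1]$ with $\beta_n=O(\delta_n^\infty)$ such that, for every $j$,
\begin{equation}\label{shadow}
\norm{u_n}_{C^j(\mathcal B_{n+\operatorname{sgn}n}\times[-T,T])}\le C_j\beta_n\qquad(|n|\ge2).
\end{equation}

\medskip\noindent\emph{Step 4: gluing.} Let $\mathsf h$ be smooth, equal to $0$ on $(-\infty,-\frac13]$ and to $1$ on $[\frac13,\infty)$. Put
\[
\Xi_n=\mathsf h(s_{n-1}-S_{n-1})-\mathsf h(s_{n+1}-S_{n+1}).
\]
Then $\Xi_n=1$ on $\supp f_n$, and $\nabla\Xi_n$ is supported in the interior of $\mathcal B_{n-1}\cup\mathcal B_{n+1}$. Let $\epsilon_0=1$ and $\epsilon_{\pm(n+1)}=\epsilon_{\pm n}\beta_n^{1/2}$ for $n\ge0$. Define
\[
u=\sum_n\epsilon_n\Xi_nu_n,\qquad p_1=p_2=\sum_n\epsilon_nf_n .
\]
Since $\epsilon_n=O(\delta_n^\infty)$, these functions are smooth. They are supported in $\{3\le|x|\le4\}$, and
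\[
M\p_t^2u-\mathscr Lu=(p_1x,p_2x)+(E_1,E_2),\qquad(E_1,E_2)=-\sum_n\epsilon_n[\mathscr L,\Xi_n]u_n .
\]
The error vanishes at $t=0$. It is carried by the shells $\mathcal B_n$, where $p_\ell\ge\epsilon_n/4$. Set $R_\ell=x+E_\ell/p_\ell$ on these shells, and $R_\ell=x$ elsewhere.

Only $u_{n-1}$ and $u_{n+1}$ contribute to the error on $\mathcal B_n$. For $n\ge3$, estimate \eqref{shadow} gives
\[
\norm{E_\ell/p_\ell}_{C^j(\mathcal B_n\times[-T,T])}\le C\delta_n^{-C_j}\,\frac{\epsilon_{n-1}\beta_{n-1}+\epsilon_{n+1}}{\epsilon_n}=C\delta_n^{-C_j}\big(\beta_{n-1}^{1/2}+\beta_n^{1/2}\big)=O(\delta_n^\infty).
\]
The case $n\le-3$ is symmetric. Hence $R_\ell\in C^\infty(\overline Q)$ and $R_\ell(x,0)=x$. The function $u$ solves \eqref{biot}--\eqref{source} with $p\ne0$, and vanishes in $\omega_T$. This proves (ii).

\subsection{A source that does not radiate}
Let the medium be homogeneous, with $\Omega=\{|x|<3\}$ and $\omega=\{2<|x|<3\}$. Take
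\[
R_1=R_2=\Phi=\big(-x_2,\ x_1,\ g(x_1^2+x_2^2)\big),
\]
where $g$ is smooth, $g(0)\ne0$, and $g=0$ near $1$. This field has no zeros. Let $h\ne0$ be smooth, axisymmetric, and supported near the unit circle of the plane $x_3=0$. Then $\dive(h\Phi)=0$. So $u=(0,\frac12t^2h\Phi)$ solves \eqref{biot} with $p=(\varrho_{12}h,\varrho_{22}h)$, and it vanishes in $\omega_T$. This proves (iii).\hfill$\square$

\section{Well-posedness of the direct problem}
We prove Theorem \ref{T0}; compare \cite[Section 4]{BY}. By A.1 and Korn's inequality, the symmetric form
\[
\int_\Omega\big(\mathsf S(v):\varepsilon(w^s)+\pi(v)\dive w^f\big)dx
\]
on $V$ is equivalent on the diagonal to $\norm{v^s}_{H^1}^2+\norm{\dive v^f}_{L^2}^2$. It is therefore closed in $H$, and it defines a nonnegative self-adjoint operator $\A$ with $D(\A^{1/2})=V$.

If $v\in D(\A)$, then $\mathscr Lv\in L^2$, so $\pi(v)\in H^1$. Substitute
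\[
\dive v^f=r^{-1}\big(\pi(v)-q\dive v^s\big)
\]
into $\dive\mathsf S(v)$. We find that $v^s\in H_0^1$ solves a Lam\'e system with parameters $\mu$ and $\lambda-q^2/r>0$, and with right-hand side in $L^2$. Elliptic regularity gives $v^s\in H^2$, and then $\dive v^f\in H^1$, with the stated bounds. The converse inclusion follows from Green's formula.

For $p\in\X$ we have $G\in D(\A)$. By \eqref{regR}, $\norm{G'}_V\le C\norm p_{H^1}$, and both $\norm{G'}_H$ and $\norm f_{W^{1,\infty}(-T,T;H)}$ are at most $C\norm p_{L^2}$. The solution of \eqref{y} is $y=y^0+y^1$, where
\[
y^0=\cos(t\sqrt\A)G+\frac{\sin(t\sqrt\A)}{\sqrt\A}G',\qquad y^1=\int_0^t\frac{\sin((t-s)\sqrt\A)}{\sqrt\A}f(s)\,ds .
\]
The spectral theorem gives $y^0\in\mathcal W$. Moreover
\begin{align*}
\p_t^2y^1&=\cos(t\sqrt\A)f(0)+\int_0^t\cos((t-s)\sqrt\A)\,\p_sf(s)\,ds\\
&=f(t)-\int_0^t\sin((t-s)\sqrt\A)\,\A^{1/2}f(s)\,ds .
\end{align*}
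The first expression, the analogous one for $\A^{1/2}\p_ty^1$, and the equation $\A y^1=f-\p_t^2y^1$ prove \eqref{duh}. The second expression shows that a source in $L^2(-T,T;V)$ gives $\p_t^2y^1\in L^2(-T,T;H)$, as used in Lemma \ref{Lfred}.

Finally, $u=\int_0^t(t-s)y(s)\,ds$ solves \eqref{biot}, and it is unique by conservation of energy.\hfill$\square$

\end{document}
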